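\documentclass[12pt, a4paper]{article}

\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\SL}{\operatorname{SL}(2,\Z)}
\newcommand{\dual}[1]{{#1}^\sharp}

\theoremstyle{plain}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Theorem}{Theorem}
\newtheorem*{Lemma}{Lemma}

\title{A Short Proof of Skoruppa's Congruence\\
  for Theta Series of Level $\ell^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \noindent
  Skoruppa showed that, for a prime $\ell\ge5$, the theta series of an
  even lattice of $\ell$-power level agrees modulo $\ell$ with a
  modular form of level~1 whose weight is half the sum of the
  elementary divisors of the lattice. We give a short proof. The
  lattice is glued to root lattices of type~$A$, rescaled where
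  necessary by the least quadratic non-residue $p$ modulo~$\ell$. The
  result has level $1$ or~$p$, and one trace from $\Gamma_0(p)$ gives
  the required form explicitly. The ray class groups and the Weil
  representation of the original proof are not needed.
\end{abstract}

\section{Statement of Results}

Fix a prime $\ell\ge5$. By a result of Serre
\cite[Th\'eor\`eme~5.4]{Serre76}, a level which is a power of $\ell$
can be removed from a modular form after reduction modulo $\ell$, at
the price of raising the weight. For theta series Skoruppa~\cite{Sk}
showed that a suitable weight can be read off from the lattice. This
note gives a simpler proof of his theorem.

\begin{MainTheorem}[Skoruppa]
  Suppose that the even positive definite lattice $L$ has $\ell$-power
  level and elementary divisors $d_1,\dots,d_r$, and put
  $k=\frac12(d_1+\dots+d_r)$. Then
  \[
  \theta_L\equiv f \bmod \ell
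  \]
  for some modular form $f$ of weight $k$ on $\SL$ with Fourier
  coefficients in~$\Z$.
\end{MainTheorem}

Our lattices lie in Euclidean space. We write $Q(x)=\frac12\,x\cdot x$
and $\theta_L=\sum_{x\in L}q^{Q(x)}$, where $q^t=e^{2\pi itz}$.
Congruences between series are meant coefficient by coefficient. A
lattice $L$ is even if $Q(L)\subseteq\Z$, and its dual $\dual L$
consists of the $x$ in $\R L$ with $x\cdot L\subseteq\Z$. The
determinant and the elementary divisors of an even $L$ are those of a
Gram matrix $G$, so that $\dual L/L\cong\bigoplus\Z/d_i\Z$. The level
is the positive generator of the ideal of integers $s$ with
$sQ(\dual L)\subseteq\Z$, that is, with $sG^{-1}$ integral and even on
the diagonal. In the main theorem all $d_i$ are therefore powers
of~$\ell$.

We use two textbook facts about an even lattice $M$ of even rank $2h$
whose level divides $s$ (see \cite[\S4.9]{Miyake} or
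\cite[\S3.2]{Zagier}). Both are also used in~\cite{Sk}.
\begin{itemize}
\item[(A)] (Hecke, Schoeneberg) The number $\delta=(-1)^h\det M$ is
  $0$ or $1$ modulo~$4$, and $\theta_M$ is a modular form of weight
  $h$ on $\Gamma_0(s)$ with character
  $\big(\frac{\delta}{\cdot}\big)$.
\item[(B)] (Poisson summation)
  $\theta_M(-1/z)=(z/i)^h(\det M)^{-1/2}\,\theta_{\dual M}(z)$.
\end{itemize}

The weight $k$ in the main theorem is an even integer. Indeed, $G$ is
alternating and invertible modulo $2$, so $r$ is even, and (A) gives
$\det L\equiv(-1)^{r/2}\equiv1+r\bmod4$. As the $d_i$ are odd, also
$\det L\equiv1+\sum(d_i-1)=1+2k-r\bmod4$. Hence
$2k\equiv2r\equiv0\bmod4$.

From now on $p$ denotes the least positive quadratic non-residue
modulo~$\ell$. It is a prime, because a product of residues is a
residue. Since $\ell-1$ is not a prime we have $1<p<\ell-1$, and so
\begin{equation}
  \label{eq-p}
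  p\not\equiv\pm1\bmod\ell .
\end{equation}
This is the one step that fails for $\ell=3$, where the root lattice
$A_2$ (with $k=2$) is a counterexample to the theorem.

The proof yields a formula for $f$. We construct an even lattice
$M\supseteq L$ of rank $2k$, level $1$ or $p$ and square determinant
$c^2$, and $f$ is an integer multiple of
\begin{equation}
  \label{eq-g}
  g_M=c\,\theta_M+(-1)^{k/2}\,p\,\theta_M^*,
  \qquad\text{where}\quad
  \theta_M^*=\sum_{x\in\dual M,\ Q(x)\in\Z}q^{Q(x)} .
\end{equation}
For example, if $\ell=7$ and $Q=x^2+xy+2y^2$, then $M$ is the lattice
$E_8$, obtained by gluing $L$ to $A_6$. If $\ell=11$ and
$Q=x^2+xy+3y^2$, then $p=2$ and $L$ is glued to $\sqrt2\,A_{10}$. Here
$g_M=32\,\theta_M-2\,\theta_M^*$ has weight~$6$, so it is $30$ times
the Eisenstein series $E_6$, and we get $\theta_L\equiv E_6\bmod11$.

The overall plan is Skoruppa's: realize $L$ as the fixed lattice of an
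automorphism of $\ell$-power order (which shifts blocks of $d_i$
coordinates cyclically) of a lattice of rank $2k$ and level prime to
$\ell$, count orbits, and take a trace. In \cite{Sk} the larger lattice
comes from a diagonalization of $L$ over a localization of $\Z$, and
the inverted primes enter its level. The trace requires that none of
them be $-1$ modulo~$\ell$, which is arranged by means of Dirichlet's
theorem and prime ideals in ray classes of imaginary quadratic fields.
The trace is then controlled through the Weil representation over a
cyclotomic ring, and a final step returns to coefficients in~$\Z$. We
diagonalize only the finite group $\dual L/L$. Then only square classes
modulo $\ell$ matter, the single prime $p$ serves for every $L$, and
all three of these steps disappear.

The tools we use instead are not new. For gluing see
\cite[Ch.~4]{CS}, and for the trace at prime level see
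\cite[\S3.2]{Serre73}. Lattices such as $A_{\ell-1}$, with a fixed
point free automorphism of order $\ell$, were used by B\"ocherer and
Nagaoka~\cite{BN} to obtain congruences between forms of levels $\ell$
and~$1$. For $S$ of determinant~$\ell$, B\"ocherer, Kodama and Nagaoka
\cite[\S5.3]{BKN} rescale a summand of $S\perp A_{\ell-1}$ by an
auxiliary prime, which they later remove by a trace. Their rescaling
makes the sum maximal at $\ell$, whereas ours makes it possible to
glue.

\section{Proof of the Main Theorem}

We first show that \eqref{eq-g} has level~1, and then construct~$M$.

\begin{Theorem}
  \label{thm-trace}
  Let $M$ be an even lattice of rank $2k$ and determinant $c^2$, where
  $k$ is even and $c$ is a positive integer. If the level of $M$
  divides~$p$, then $g_M$ is a modular form of weight $k$ on $\SL$.
\end{Theorem}

\begin{proof}
  By (A), $\theta_M$ is a modular form on $\Gamma_0(p)$ with trivial
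  character. The identity and the matrices
  $\left(\begin{smallmatrix}0&-1\\1&t\end{smallmatrix}\right)$,
  $0\le t<p$, represent $\Gamma_0(p)\backslash\SL$. Summing over them
  and using (B), we obtain the form of level~1
  \[
  \theta_M(z)+\sum_{t=0}^{p-1}(z+t)^{-k}\,
  \theta_M\Big(\frac{-1}{z+t}\Big)
  =\theta_M(z)+\frac{(-1)^{k/2}}c\sum_{t=0}^{p-1}\theta_{\dual M}(z+t).
  \]
  Since $Q(\dual M)\subseteq\frac1p\Z$, the last sum is
  $p\,\theta_M^*$. So this form is $g_M/c$.
\end{proof}

The construction starts from the usual diagonalization of finite
bilinear forms, whose proof is recalled in the Appendix.

\begin{Lemma}
  A finite abelian $\ell$-group $D$ with a nondegenerate symmetric
  bilinear form $\beta\colon D\times D\to\Q/\Z$ is an orthogonal direct
  sum of cyclic groups $\langle y\rangle$ such that $\beta(y,y)$ is
  $1/d$ or $p/d$, where $d$ is the order of~$y$.
\end{Lemma}

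We also need, for odd $d>1$, the even lattice of rank $d-1$ and the
vector
\[
A=A_{d-1}=\{x\in\Z^d: x_1+\dots+x_d=0\},\qquad
w=(1,0,\dots,0)-\tfrac1d(1,\dots,1).
\]
The dual of $A$ is the orthogonal projection of $\Z^d$ to $\R A$,
namely $A+\Z w$. The vector $w$ has order $d$ modulo $A$, and
$w\cdot w=1-\frac1d$. Thus $A$ has determinant and level $d$, and for
an integer $a\ge1$ the lattice $\sqrt a\,A$ has determinant $a^{d-1}d$
and level $ad$. The cyclic shift of the coordinates is an automorphism
of $A$ of order $d$. It moves $w$ by an element of $A$, and it fixes no
nonzero vector of $\R A$.

\begin{Theorem}
  \label{thm-gluing}
  For $L$ and $k$ as in the main theorem there are an even lattice
  $M\supseteq L$ of rank $2k$ and an automorphism $\sigma$ of $M$ of
  $\ell$-power order such that
  \begin{itemize}
  \item[\textup{(i)}] $\det M=c^2$ for a positive integer
    $c\equiv\pm1\bmod\ell$,
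  \item[\textup{(ii)}] the level of $M$ divides $p$,
  \item[\textup{(iii)}] the vectors of $\dual M$ fixed by $\sigma$ are
    exactly those of $L$.
  \end{itemize}
\end{Theorem}

\begin{proof}
  Let $i$ and $j$ run through the indices of the elementary divisors
  greater than~$1$. The lemma, applied to $\dual L/L$, gives vectors
  $y_i$ of order $d_i$ modulo $L$ and numbers $a_i\in\{1,p\}$ such that
  $\dual L=L+\sum\Z y_i$ and
  \[
  y_i\cdot y_i\in\frac{a_i}{d_i}+\Z,\qquad
  y_i\cdot y_j\in\Z\quad(i\ne j).
  \]
  Put $K_i=\sqrt{a_i}\,A_{d_i-1}$, and let $w_i\in\dual{K_i}$ be
  $\sqrt{a_i}$ times the corresponding vector~$w$. Let $N$ be the
  orthogonal sum of $L$ and all the $K_i$. It is even, of rank
  $r+\sum(d_i-1)=2k$. Define
  \[
  M=N+\sum_i\Z v_i,\qquad v_i=y_i+w_i .
  \]
  The $v_i$ lie in $\dual N$, and all products $v_i\cdot v_j$ are
  integers because $w_i\cdot w_i=a_i-a_i/d_i$. So $M\subseteq\dual M$.
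  A sum $\sum n_iv_i$ lies in $N$ if and only if $d_i\mid n_i$ for
  all~$i$, whence $[M:N]=\prod d_i$. As this index is odd and $N$ is
  even, $M$ is even.

  (i) Since $\det L=\prod d_i$, we have
  \[
  \det M=\frac{\det L\cdot\prod a_i^{d_i-1}d_i}{[M:N]^2}
  =\prod a_i^{d_i-1}=c^2,
  \]
  where $c=\prod a_i^{(d_i-1)/2}$ is a power of $p$. Each $d_i-1$ is a
  multiple of $\ell-1$, so $c^2\equiv1\bmod\ell$.

  (ii) As $\dual M\subseteq\dual N$, the level of $M$ divides that of
  $N$, which divides $p\ell^n$ for some $n$. As
  $c^2\dual M\subseteq M$, it also divides $c^4$. Hence it divides~$p$.

  (iii) Let $\sigma$ be the identity on $L$ and the cyclic shift on
  each $K_i$. Its order is a power of $\ell$. It preserves $N$ and
  moves each $v_i$ by an element of $N$, so it preserves $M$ and
  $\dual M$. Its fixed space is $\R L$. A vector of $\R L$ is
  orthogonal to all $K_i$, so it lies in $\dual M$ if and only if its
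  products with $L$ and with all $y_i$ are integers. This means that it
  lies in the dual of $\dual L$, which is~$L$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
  Take $M$ and $\sigma$ from Theorem~\ref{thm-gluing}. For each integer
  $m\ge0$, the $\ell$-group $\langle\sigma\rangle$ permutes the
  finitely many solutions of $Q(x)=m$ in $M$, and also those in
  $\dual M$. In both cases the fixed points are the solutions in $L$,
  by (iii), and all other orbits have length divisible by~$\ell$.
  Therefore $\theta_M\equiv\theta_M^*\equiv\theta_L\bmod\ell$, and
  \[
  g_M\equiv\big(c+(-1)^{k/2}p\big)\,\theta_L\bmod\ell .
  \]
  By (i) and \eqref{eq-p} the factor on the right is prime to $\ell$.
  Let $u\in\Z$ be an inverse of it modulo $\ell$. Then $f=u\,g_M$ has
  integer coefficients and is congruent to~$\theta_L$. Since $k$ is
  even, Theorem~\ref{thm-trace} shows that $f$ is a modular form of
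  weight $k$ on $\SL$.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of the Lemma]
  We may assume $D\ne0$. Let $d$ be the exponent of $D$. Some value of
  $\beta$ has order $d$, for otherwise $\frac d\ell D$ would be
  orthogonal to $D$. Since $\ell$ is odd and
  \[
  2\beta(x,x')=\beta(x+x',x+x')-\beta(x,x)-\beta(x',x'),
  \]
  there is a $y$ with $\beta(y,y)=a/d$ and $\ell\nmid a$. This $y$ has
  order $d$. The squares have index $2$ in the cyclic group
  $(\Z/d\Z)^*$, and $p$ is not among them. After multiplying $y$ by a
  unit we may thus assume that $a$ is $1$ or $p$. For each $x$ in $D$
  there is a unique $t$ modulo $d$ with $\beta(x-ty,y)=0$. Hence
  $D=\langle y\rangle\oplus y^\perp$, the form is nondegenerate on
  $y^\perp$, and induction on $|D|$ finishes the proof.
\end{proof}

\end{document}
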